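\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\rk}{rk}

\title[Hodge-Deligne numbers of the Milnor fiber]{Which Hodge-Deligne numbers of the Milnor fiber of an arrangement are combinatorial?}
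\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kutler and Usatine proved that the Hodge-Deligne polynomial of the Milnor fiber of a complex hyperplane arrangement is constant on each connected component of the realization space of a loop-free matroid. We study how it changes between components. In every rank $d \geq 4$, the linear combinations of its coefficients form a space of dimension $\binom{d+1}{2}$. We show that the matroid invariants among them form one of two explicit subspaces, of dimensions $d+2$ and $d+4$, and that the choice between the two is decided in rank $3$. We also show that the jumps between any number of components can be prescribed at will, subject only to symmetry, the invariance of the spectrum, a parity condition, and vanishing in weights $0$ and $1$. For arrangements of distinct hyperplanes, we show that no coefficient of weight at least $3$ is determined by the intersection lattice.
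\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a central essential arrangement in $\C^d$, given by nonzero linear forms $f_1, \dots, f_n$ that are allowed to be proportional. Its \emph{Milnor fiber} is the smooth affine variety $F_\cA = \{f_1 \cdots f_n = 1\}$. A long-standing problem asks how much of the cohomology of $F_\cA$ can be read from the matroid of $\cA$. Budur and Saito showed that the Hodge spectrum can \cite{BudurSaito}. Dimca and Lehrer studied the Hodge-Deligne polynomial, which also records the weights \cite{DimcaLehrer}, and Dimca deduced from the work of Papadima and Suciu \cite{PapadimaSuciu} that it is combinatorial for arrangements of distinct lines with at most triple points \cite{Dimca}. For an arbitrary loop-free matroid, Kutler and Usatine proved that this polynomial is locally constant on the realization space \cite[Theorem 1.4 and Corollary 1.5]{KutlerUsatine}. Their theorem does not compare different components.

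In this paper, we make that comparison. Apart from two coefficients, which are governed by arrangements of lines, we determine exactly which linear combinations of Hodge-Deligne numbers satisfy the theorem of Kutler and Usatine without its connectedness hypothesis. The form of this question is borrowed from Hirzebruch's problem on Hodge numbers, solved by Kotschick and Schreieder \cite{KotschickSchreieder}. We then construct realization spaces on which the polynomial jumps by prescribed amounts.

\subsection{Statement of main results}

We work over $\C$. For a rank $d$ loop-free matroid $\cM$ on $\{1, \dots, n\}$, let $\Gr_\cM$ be its realization space in the Grassmannian, whose points we regard as arrangements of type $\cM$. We write the Hodge-Deligne polynomial as
\[
E(F_\cA) = \sum_{p,q = 0}^{d-1} e^{p,q} u^p v^q, \qquad e^{p,q} = \sum_k (-1)^k h^{p,q}\big(H^k_c(F_\cA)\big),
\]
and we set $\chi^p = \sum_q e^{p,q}$. We always identify $e^{p,q}$ with $e^{q,p}$.

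\begin{definition}
A rational linear combination of the $e^{p,q}$ is \emph{combinatorial in rank $d$} if it is constant on $\Gr_\cM$ for every rank $d$ loop-free matroid $\cM$.
\end{definition}

\begin{theorem}
\label{classification}
Let $d \geq 4$.
\begin{enumerate}[(a)]
\item The numbers $\chi^0, \dots, \chi^{d-1}$, $e^{0,0}$, and $e^{d-1,d-1}$ are combinatorial in rank $d$.
\item Every linear combination that is combinatorial in rank $d$ lies in the span of the numbers in (a) and the two numbers $e^{1,0}$ and $e^{d-1,d-2}$.
\item If $E(F_\cA)$ is constant on $\Gr_\cM$ for every rank $3$ loop-free matroid $\cM$, then $e^{1,0}$ and $e^{d-1,d-2}$ are both combinatorial in rank $d$. Otherwise, no nonzero linear combination of these two numbers is combinatorial in rank $d$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{singlenumbers}
Let $d \geq 4$, and let $0 \leq p,q \leq d-1$ satisfy $2 \leq p+q \leq 2d-4$. Then $e^{p,q}$ is not constant on the realization space of some rank $d$ loop-free matroid.
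\end{corollary}

In part (a), the statement about the $\chi^p$ is essentially the theorem of Budur and Saito, and the rest is easy. The main content is part (b). Its proof rests on two arrangements of $22$ planes in $\bP^3$. Each is glued from two line arrangements, in the spirit of Rybnikov's construction \cite{Rybnikov}. Each of the two line arrangements produces a hypergeometric local system with projective monodromy group $S_3$ on a common punctured line. The two $S_3$-covers agree in one realization and differ in the other. The matroid does not notice, because the covers are pulled back along maps of different degrees.

For $Q \in \Q[u,v]$, set $\sym(Q) = Q(u,v) + Q(v,u)$. Our second result replaces linear spans by actual values.

\begin{theorem}
\label{prescribed}
Let $j \geq 2$, and let $Q_1, \dots, Q_k \in \Z[u,v]$ be any polynomials all of whose monomials have degree between $2$ and $j$. Then there exist a loop-free matroid $\cM$ of rank $2j+1$ and $\cA_1, \dots, \cA_k \in \Gr_\cM$ such that
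\[
E(F_{\cA_i}) - (u-1)(v-1)\sym(Q_i)
\]
does not depend on $i$. In particular, the number of Hodge-Deligne polynomials that occur on a single realization space is unbounded already in rank $5$.
\end{theorem}

Every jump has the form $(u-1)(v-1)R$ with $R$ symmetric and $R(0,0) = 0$, by Proposition \ref{constraints}. So the only conceivable jumps that Theorem \ref{prescribed} omits are those for which $R$ has a linear term or an odd diagonal coefficient. The proof uses a degeneration that makes the contributions of many examples additive.

The theorems above allow repeated hyperplanes, as does the theorem of Kutler and Usatine. Our last result concerns simple matroids, that is, arrangements of distinct hyperplanes.

\begin{theorem}
\label{simple}
Suppose that a possibly infinite rational linear combination of the $e^{p,q}$ is constant on $\Gr_\cM$ for every simple matroid $\cM$ of every rank. Then it is a possibly infinite linear combination of the $\chi^p$ and of the $e^{p,q}$ with $p+q \leq 2$. For each $(p,q)$ with $p+q \geq 3$, there are two arrangements of distinct hyperplanes with isomorphic intersection lattices and different values of $e^{p,q}$.
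\end{theorem}

\begin{remark}
We do not decide which alternative holds in Theorem \ref{classification}(c). For $n$ distinct lines, the nontrivial monodromy eigenspaces of $H^1(F_\cA)$ are pure of weight $1$ \cite{DimcaPapadima}, so $b_1(F_\cA) = n-1-2e^{2,1}$. The first alternative would therefore settle the open question of whether $b_1(F_\cA)$ is combinatorial. See \cite{XieYuZheng} for recent progress on that question. We also do not settle whether the parity condition in Theorem \ref{prescribed} is necessary, or the case $p+q=2$ for simple matroids.
\end{remark}

\section{Preliminaries}

This section fixes notation for rank one local systems on arrangement complements and collects the known results that we need. The \emph{degree} of a polynomial is always its total degree.

\subsection{Rank one local systems}

Let $L$ be a rank one local system of finite order on a variety $Z$. Then $H^k_c(Z,L)$ is an eigenspace in the compactly supported cohomology of a cyclic cover of $Z$. It therefore has Hodge numbers $h^{p,q}$, which vanish if $p+q > k$ or $\max(p,q) > \dim Z$. Set
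\[
E(Z,L) = \sum_{k,p,q} (-1)^k h^{p,q}\big(H^k_c(Z,L)\big) u^p v^q.
\]
This polynomial is additive for stratifications and multiplicative for exterior products. Replacing $L$ by its dual exchanges $u$ and $v$.

We say that a monodromy eigenvalue $\exp(2\pi i \mu)$ has \emph{exponent} $\mu \in \Q/\Z$. Suppose that $Z$ is a punctured projective line and $L$ is nontrivial. If $k_0$ punctures have exponent $0$ and the other exponents are represented by $\mu_1, \dots, \mu_k \in (0,1)$, then by \cite[Section 2]{DeligneMostow},
\begin{equation}
\label{curve}
-E(Z,L) = \Big(\sum_i \mu_i - 1\Big) u + \Big(\sum_i (1-\mu_i) - 1\Big) v + k_0.
\end{equation}

\subsection{Twisted arrangements}
\label{twisted}

Let $\cA = (f_1, \dots, f_n)$ have rank $d$, and let $U_\cA \subset \bP^{d-1}$ be its \emph{projective} complement. An \emph{exponent vector} is an element $\alpha \in (\Q/\Z)^n$ with $\sum_i \alpha_i = 0$, and we call $(\cA, \alpha)$ a \emph{twisted arrangement}. Let $L_\alpha$ be the local system on $U_\cA$ spanned by the branches of $\prod_i f_i^{\alpha_i}$, and set $E(\cA, \alpha) = E(U_\cA, L_\alpha)$. The polynomial $E(\cA, 0)$ is the reduced characteristic polynomial of the matroid, evaluated at $uv$. Because $F_\cA \to U_\cA$ is a cyclic cover,
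\begin{equation}
\label{eigenspaces}
E(F_\cA) = \sum_{\beta \in \frac1n\Z/\Z} E\big(\cA, (\beta, \dots, \beta)\big).
\end{equation}
For $G \subset \{1, \dots, n\}$, set $\alpha(G) = \sum_{i \in G} \alpha_i$, and call $G$ \emph{resonant} if $\alpha(G) = 0$.

\begin{fact}[Kutler--Usatine]
\label{locallyconstant}
For fixed $\alpha$, the map $\cA \mapsto E(\cA, \alpha)$ is constant on each connected component of $\Gr_\cM$.
\end{fact}

Indeed, write $\alpha_i = m_i/N$ with $m_i > 0$, and repeat $f_i$ exactly $m_i$ times. Then $E(\cA,\alpha)$ is the Hodge-Deligne polynomial of one monodromy eigenspace of the resulting Milnor fiber, and \cite[Theorem 1.4]{KutlerUsatine} applies to this additive invariant. The next fact is a special case of \cite[Theorem 1]{CohenDimcaOrlik}, combined with Poincar\'e duality.

\begin{fact}[Cohen--Dimca--Orlik]
\label{vanishing}
If some element of $\{1, \dots, n\}$ lies in no resonant proper flat, then $H^k_c(U_\cA, L_\alpha) = 0$ for $k \neq d-1$.
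\end{fact}

If $S \subset \C$ is finite and nonempty, then $U_\cA \times (\C \setminus S)$ is the complement of the rank $d+1$ arrangement obtained by adjoining a variable $y$ and the forms $y - sf_1$ for $s \in S$. Its matroid is a parallel connection, which depends only on the matroid of $\cA$ and on $\#S$. We call this operation \emph{multiplying by a punctured line}. The exterior product of $L_\alpha$ with a rank one local system of finite order on $\C \setminus S$ is again given by an exponent vector.

\subsection{Wonderful models}

Let $X$ be the wonderful compactification of $U_\cA$ for the maximal building set \cite{DeConciniProcesi}. Its boundary $D$ is a simple normal crossing divisor with one component $D_G$ for each nonempty proper flat $G$, and $L_\alpha$ has exponent $\alpha(G)$ around $D_G$. The open strata of $X$ correspond to flags of flats
\[
\emptyset = G_0 \subsetneq G_1 \subsetneq \dots \subsetneq G_k = \{1, \dots, n\}.
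\]
Such a stratum has dimension $d-k$ and is the product of the complements of the minors $(\cA|G_i)/G_{i-1}$.

Let $X^\circ \subset X$ be the complement of the $D_G$ with $G$ not resonant. Then $L_\alpha$ extends to $X^\circ$. Comparing exponents shows that it restricts on each stratum of $X^\circ$ to the exterior product of the local systems defined by the restrictions of $\alpha$. Thus
\begin{equation}
\label{flags}
I(\cA, \alpha) := E(X^\circ, L_\alpha) = \sum_{G_\bullet} \prod_{i=1}^k E\big((\cA|G_i)/G_{i-1}, \alpha|_{G_i \setminus G_{i-1}}\big),
\end{equation}
where the sum is over flags of resonant flats. The flag with $k=1$ contributes $E(\cA,\alpha)$.

Because the monodromy is nontrivial around every component of $X \setminus X^\circ$, the map $H^k_c(X^\circ, L_\alpha) \to H^k(X^\circ, L_\alpha)$ is an isomorphism. These groups are therefore pure of weight $k$. By Poincar\'e duality and complex conjugation, $I = I(\cA,\alpha)$ is \emph{self-dual}, by which we mean
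\[
I(u,v) = (uv)^{d-1} I(1/v, 1/u).
\]

\section{Constraints on the jumps}

Let $\cM$ be a rank $d$ loop-free matroid on $\{1, \dots, n\}$, and let $\cA, \cA' \in \Gr_\cM$. For each exponent vector $\alpha$, we call
\[
\delta(\alpha) = E(\cA, \alpha) - E(\cA', \alpha)
\]
the \emph{jump} of the pair at $\alpha$.

\begin{proposition}
\label{constraints}
\begin{enumerate}[(a)]
\item The jump $\delta(\alpha)$ is divisible by $(u-1)(v-1)$.
\item It has no term of degree $0$ or $2d-2$. Hence it vanishes if its degree is at most $2$, and in particular if $d \leq 2$.
\item It vanishes if no nonempty proper flat is resonant.
\item It is self-dual if all proper minors in \eqref{flags} have jump $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), we follow \cite[Section 5]{BudurSaito} and \cite[Sections 3 and 5]{Budur}. If $\overline{L}$ is the canonical extension of $L_\alpha$ to $X$, then
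\[
\dim \mathrm{gr}_F^p H^{p+q}(U_\cA, L_\alpha) = h^q\big(X, \Omega^p_X(\log D) \otimes \overline{L}\big).
\]
The ring $H^*(X,\Q)$ with its degree map and its classes $[D_G]$ depends only on $\cM$, and so do the Chern classes of $X$ and of $\Omega^1_X(\log D)$, as computed in those references. By the residue formula, $c_1(\overline{L})$ is a combination of the $[D_G]$ whose coefficients depend only on the $\alpha(G)$. By Hirzebruch-Riemann-Roch, $\chi(X, \Omega^p_X(\log D) \otimes \overline{L})$ depends only on $(\cM, \alpha)$. Applying this to $\pm\alpha$ and using Poincar\'e duality, we see that $\delta(\alpha)$ vanishes at $v=1$ and at $u=1$.

The constant term of $I(\cA, \alpha)$ is $1$ if all flats are resonant and is $0$ otherwise. By \eqref{flags} and induction on $d$, the constant term of $E(\cA,\alpha)$ depends only on $(\cM,\alpha)$. The flags with $k \geq 2$ contribute only in degrees at most $2d-4$, so $E$ and $I$ agree in degrees $2d-3$ and $2d-2$. Now (b) follows from the self-duality of $I$ and from (a).

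In case (c), the variety $X^\circ = U_\cA$ is affine, so $H^k_c = H^k$ vanishes for $k \neq d-1$. By purity, $\delta(\alpha)$ is homogeneous, so it is $0$ by (a). In case (d), we have $\delta(\alpha) = I(\cA,\alpha) - I(\cA',\alpha)$.
\end{proof}

We now pass from local systems back to Milnor fibers. The use of multiplicities to put a chosen character into a Milnor fiber goes back to \cite{CohenDenhamSuciu, DenhamSuciu}.

\begin{lemma}
\label{multiplicities}
Suppose that $N\alpha = 0$. There are positive integers $m_1, \dots, m_n$, depending only on $\alpha$ and $N$, with the following property. If $\cB$ and $\cB'$ are obtained from $\cA$ and $\cA'$ by repeating the $i$th form $m_i$ times, then $\cB$ and $\cB'$ have the same rank $d$ matroid, and
\[
E(F_{\cB}) - E(F_{\cB'}) = \sum_{k \in \Z/N} \delta(k\alpha).
\]
\end{lemma}

\begin{proof}
For $i \geq 2$, choose $m_i > 0$ with $m_i/N = \alpha_i$ in $\Q/\Z$. Choose a prime $\ell > m_2 + \dots + m_n$, and set $m_1 = N\ell - (m_2 + \dots + m_n)$. Then $m_1/N = \alpha_1$, and no nonempty proper subsum of the $m_i$ is divisible by $\ell$. By \eqref{eigenspaces}, the left side is the sum of the jumps at the exponent vectors $(hm_i/N\ell)_i$ for $0 \leq h < N\ell$. If $\ell \nmid h$, this jump vanishes by Proposition \ref{constraints}(c). If $h = k\ell$, the exponent vector is $k\alpha$.
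\end{proof}

\begin{proposition}
\label{weightone}
Suppose that the Hodge-Deligne polynomial of the Milnor fiber is constant on the realization space of every rank $3$ loop-free matroid. Then $e^{1,0}$ and $e^{d-1,d-2}$ are combinatorial in every rank $d \geq 2$.
\end{proposition}

\begin{proof}
Set $b(\cA, \alpha) = \dim H^1(X^\circ, L_\alpha)$. After the substitution $u=v=t$, the coefficients of $t$ and $t^{2d-3}$ in $I(\cA,\alpha)$ both equal $-b(\cA,\alpha)$, and so does the coefficient of $t^{2d-3}$ in $E(\cA,\alpha)$. We claim that $b(\cA,\alpha) = b(\cA',\alpha)$.

For $d \leq 2$, this follows from Proposition \ref{constraints}(b). Let $d=3$, and induct on the order $N$ of $\alpha$. By Lemma \ref{multiplicities} and the hypothesis,
\[
\sum_{k \in \Z/N} \big(b(\cA, k\alpha) - b(\cA', k\alpha)\big) = 0.
\]
The terms in which $k$ is not a unit vanish by induction. The others are all equal, because the local systems involved are Galois conjugate. So they vanish as well.

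Let $d > 3$. The Gysin sequence identifies $H^1(X^\circ, L_\alpha)$ with $W_1H^1(U_\cA, L_\alpha)$. By the Zariski-Lefschetz theorem, restriction to a general plane is an isomorphism on $H^1(U_\cA, L_\alpha)$, and it respects weights. The matroid of the plane section is the rank $3$ truncation of $\cM$, so the claim follows from the case $d=3$.

By the claim, \eqref{flags}, and induction on $d$, the coefficients of $1$, $t$, and $t^{2d-3}$ in $E(\cA,\alpha)|_{u=v=t}$ depend only on $(\cM,\alpha)$. The proposition now follows from \eqref{eigenspaces} and the symmetry of $E(F_\cA)$.
\end{proof}

\section{Families of punctured lines}

Here we record two classical computations of hypergeometric monodromy; compare \cite{DeligneMostow}. Let $C$ be a dense open subset of the $x$-line, and let $P_1, \dots, P_k$ be regular functions on $C$ whose differences $P_{ij} = P_i - P_j$ vanish nowhere on $C$. Let $\mu_1, \dots, \mu_k \in \Q/\Z$ be nonzero. For $x \in C$, let $Z_x$ be the complement in $\bP^1$ of the points $P_i(x)$, and also of $\infty$ if $\sum_i \mu_i \neq 0$. Let $L$ be the local system spanned by $\prod_i (Y - P_i(x))^{\mu_i}$ on the total space of this family.

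The groups $H^1_c(Z_x, L) = H^1(Z_x, L)$ form a local system $V(P;\mu)$ on $C$, and the other cohomology groups vanish. This local system is a summand of the cohomology of a smooth projective family of curves, so it is semisimple \cite[Th\'eor\`eme 4.2.6]{Deligne}.

\begin{lemma}
\label{clusters}
Suppose that the $P_i$ are regular at a puncture $s$ of $C$, and partition the indices into clusters according to the value of $P_i(s)$. Suppose that for each cluster $S$, the sum $\mu(S) = \sum_{i \in S} \mu_i$ is nonzero and the $P_{ij}$ with distinct $i,j \in S$ all vanish to the same order $k_S$. Then the monodromy of $V(P;\mu)$ at $s$ is semisimple. Each cluster $S$ contributes the exponent $k_S\mu(S)$ with multiplicity $\#S - 1$, and the remaining exponents are $0$.
\end{lemma}

\begin{proof}
Draw a small disk around each value $P_i(s)$. The local system $L$ is acyclic on the boundary circles, so by Mayer-Vietoris, $H^1$ is the direct sum of the contributions of the punctured disks and of their exterior. The exterior family extends over $s$. The disk of $S$ contributes rank $\#S-1$. If $\tau$ is a parameter at $s$ and $i \in S$, the substitution $Y = P_i + \tau^{k_S}Y'$ identifies this contribution with that of a family extending over $s$, twisted by $\tau^{k_S\mu(S)}$.
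\end{proof}

The next lemma is a dihedral case of Schwarz's list.

\begin{lemma}
\label{dihedral}
Let $k=4$, and let $\mu$ be $(\frac13,\frac13,\frac16,\frac16)$ or $(\frac56,\frac56,\frac23,\frac23)$. Set
\[
g^2 = \frac{P_{14}P_{23}}{P_{13}P_{24}} = 1 - \frac{P_{12}P_{34}}{P_{13}P_{24}}, \qquad \phi = \frac{1-g}{1+g}.
\]
Suppose that $\C(x, \phi^{1/3})$ has degree $6$ over $\C(x)$. Then this extension is Galois with group $S_3$, and the projective monodromy of $V(P;\mu)$ is given by a faithful representation of this Galois group in $\mathrm{PGL}_2(\C)$. Such a representation is unique up to conjugacy.
\end{lemma}

\begin{proof}
A M\"obius transformation of $Y$ depending on $x$ changes $V(P;\mu)$ only by a rank one twist. So the projective monodromy is pulled back along the cross-ratio $g^2$ from the universal family over $\bP^1 \setminus \{0,1,\infty\}$. By Lemma \ref{clusters}, the projective local monodromies of that family at $0,1,\infty$ have orders $2,3,2$. They therefore generate a faithful image of the triangle group $S_3$. The corresponding Galois cover of $\bP^1$ is $\phi^{1/3} \mapsto g^2$. The last assertion is standard.
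\end{proof}

\section{Two arrangements of planes}

Let $\rho = \sqrt{-3}$, and let $e \in \{3,-1\}$. Define
\begin{gather*}
a_1 = 0, \qquad a_2 = \frac{x}{e}, \qquad a_3 = \frac{\rho(x-e)}{e(e+\rho)}, \qquad a_4 = \frac{x-\rho}{e-\rho},\\
b_1 = x, \qquad b_2 = \rho x, \qquad b_3 = x+3+\rho, \qquad b_4 = x+3-\rho,
\end{gather*}
and consider the set of ten points
\[
\Sigma_e = \{0,\ -3,\ \pm\rho,\ e,\ -(3\pm\rho)/2,\ -3\pm\rho,\ \infty\} \subset \bP^1.
\]
In affine coordinates $(x,y,z)$ on $\bP^3$, let $\cG_e$ consist of the four \emph{$y$-planes} $y = a_i$, the eight \emph{$z$-planes} $z = \pm b_i$, and the ten \emph{vertical planes} $x = s$ for $s \in \Sigma_e$. Here $x = \infty$ means the plane at infinity. We label the planes of $\cG_3$ and $\cG_{-1}$ by these formulas.

Let $\nu = (\frac13,\frac13,\frac16,\frac16)$, and let $\mu$ be either $\nu$ or $(\frac56,\frac56,\frac23,\frac23)$. Define an exponent vector $\alpha$ by giving $y = a_i$ the exponent $\mu_i$, giving both planes $z = \pm b_i$ the exponent $\nu_i$, and giving the vertical planes the exponents in the row $\Theta$ of Table \ref{exponents}. Set
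\[
w_\mu = v^2 \ \text{ if } \mu = \nu, \qquad w_\mu = uv \ \text{ otherwise}.
\]

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\[
\begin{array}{c|c|cccccccc}
 & \text{rank} & 0 & -3 & \rho & -\rho & e & -\frac{3\pm\rho}{2} & -3\pm\rho & \infty\\ \hline
\Theta & 1 & & \frac23 & \frac12 & & \frac12 & \frac12 & & \frac13\\
V_e & 2 & \frac23 & \frac13 & \frac12 & \frac12 & \frac12,\frac12 & & & \\
W & 2 & \frac13 & \frac13 & \frac12 & \frac12 & & \frac12,\frac12 & & \frac23,\frac23\\
W' & 4 & \frac13,\frac13 & \frac13 & \frac12 & \frac12 & & \frac12,\frac12 & \frac13 & \frac23,\frac23
\end{array}
\]
\caption{Local exponents on $\bP^1 \setminus \Sigma_e$. Those not listed are $0$.}
\label{exponents}
\end{table}

\begin{theorem}
\label{planes}
The arrangements $\cG_3$ and $\cG_{-1}$ have the same rank $4$ matroid. The jumps $\delta(\beta) = E(\cG_3,\beta) - E(\cG_{-1},\beta)$ satisfy
\[
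\delta(\alpha) = (u-1)(v-1)w_\mu, \qquad \delta(0) = \delta(\pm2\alpha) = \delta(3\alpha) = 0.
\]
General plane sections of $\cG_3$ and $\cG_{-1}$ have jump $0$ at every multiple of $\alpha$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The matroid and its minors}

The differences $a_{ij} = a_i - a_j$ have degree $1$, with the following zeros:
\begin{equation}
\label{across}
a_{12}: 0, \qquad a_{34}: -3, \qquad a_{13}, a_{24}: e, \qquad a_{14}: \rho, \qquad a_{23}: -\rho.
\end{equation}
The condition $a_{34}(-3) = 0$ reduces to $(e-3)(e+1) = 0$, and the other five hold identically in $e$. With $B_i = b_i^2$, we have
\begin{equation}
\label{bcross}
\begin{aligned}
B_{12} &= 4x^2, & B_{34} &= 4\rho(x+3),\\
B_{13} &= -(3+\rho)(2x+3+\rho), & B_{24} &= -2(2x+3+\rho)(x-\rho),\\
B_{14} &= -(3-\rho)(2x+3-\rho), & B_{23} &= -2(2x+3-\rho)(x+\rho).
\end{aligned}
\end{equation}
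The zeros of the $b_i$ are $0$ and $-3\pm\rho$. Thus any two $y$-planes, and any two $z$-planes, meet inside one of the ten vertical planes.

Given a set $J$ of planes, let $c(J)$ count the vertical planes that belong to $J$ or contain the intersection of two $y$-planes or two $z$-planes of $J$. Eliminating $y$ and $z$ shows that the rank of $J$ is $\min(2, c(J))$, plus $1$ if $J$ contains a $y$-plane, plus $1$ if $J$ contains a $z$-plane. By \eqref{across}, and because no two $z$-planes meet over $x=3$ or $x=-1$, this rank does not depend on $e$. So the two matroids agree.

\begin{lemma}
\label{selfdual}
For every exponent vector $\beta$, the jump $\delta(\beta)$ is self-dual.
\end{lemma}

\begin{proof}
By Proposition \ref{constraints}(b) and (d), it is enough to show that the rank $3$ minors in \eqref{flags} have jump $0$. They are restrictions to planes and localizations at points.

Consider the restriction to a vertical plane, or a rank $3$ localization at a point off the common line of the vertical planes. In the latter case, the vertical plane through the point belongs to $\cG_e$. In both cases the complement is a product of two punctured lines, one defined by $y$-planes and one by $z$-planes. So the jump is $0$.

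Up to repetitions, every other rank $3$ minor is one of two line arrangements: the ten vertical lines with the lines $z = \pm b_i$, or the ten vertical lines with the lines $y = a_i$. Let $e$ vary in $\C$, and in the second case replace the line $x=-3$ by the vertical line $a_{34} = 0$. The matroid is constant on a cofinite set of values of $e$ that contains $3$ and $-1$. So the jump is $0$ by Fact \ref{locallyconstant}.
\end{proof}

\subsection{The local systems}

Let $C = \bP^1 \setminus \Sigma_e$, and let $\Theta$ be the rank one local system on $C$ given by Table \ref{exponents}. Set
\[
V_e = V(a;\mu), \qquad W = V(B;\nu), \qquad W' = V\big((0,B_1,\dots,B_4); (\tfrac12,\nu_1,\dots,\nu_4)\big).
\]
The family of eight points $\pm b_i$ with exponents $\nu_i$ has cohomology $W \oplus W'$, where the summands are the eigenspaces of $z \mapsto -z$.

Lemma \ref{clusters}, with \eqref{across} and \eqref{bcross}, shows that $V_e$, $W$, and $W'$ have semisimple local monodromy with the exponents in Table \ref{exponents}. For example, for $W'$ the cluster at $x=0$ is $\{0,B_1,B_2\}$, with order $2$ and exponent sum $\frac76$. The clusters at $x = -3\pm\rho$ are $\{0,B_4\}$ and $\{0,B_3\}$, with order $2$ and sum $\frac23$. At $x=\infty$, we first divide the $a_i$ by $x$ and the $B_i$ by $x^2$, which introduces no twist. The only nontrivial cluster there is $\{B_1,B_3,B_4\}$, with order $1$ and sum $\frac23$.

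Set $V_e^* = (V_e \otimes \Theta)^\vee$. By the table, $V_e^*$ and $W$ have the same exponents at every puncture.

\begin{proposition}
\label{coincidence}
The local systems $V_e^*$ and $W$ are irreducible, and they are isomorphic if and only if $e=3$.
\end{proposition}

\begin{proof}
Let $K = \C(x,s)$ be the function field of the conic $3s^2 = x^2+3$. By \eqref{across} and \eqref{bcross}, the functions $g$ of Lemma \ref{dihedral} for $V_e$ and $W$ may be taken to be
\[
g_e = \frac{es}{e-x}, \qquad g_W = \frac{(3-\rho)(2x+3-\rho)\,s}{2(x-\rho)(2x+3+\rho)}.
\]
The constants are determined up to sign by the condition that $g^2 = 1$ at $x=0$. Each of these functions generates $K$ over $\C(x)$, and each equals $s$ at $x=0$. At $x=-3$, we have
\[
g_3 = s/2, \qquad g_{-1} = -s/2, \qquad g_W = -s/2.
\]
The function $1-g^2$ vanishes only at $x=0$ and $x=-3$. These zeros are simple, except that $1-g_W^2$ has a double zero at $x=0$. Define divisors $D_1 = [(0,1)] - [(0,-1)]$ and $D_2 = [(-3,2)] - [(-3,-2)]$ on the conic. The functions $\phi = (1-g)/(1+g)$ then have divisors
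\[
\operatorname{div}\phi_3 = D_1 + D_2, \qquad \operatorname{div}\phi_{-1} = D_1 - D_2, \qquad \operatorname{div}\phi_W = 2D_1 - D_2.
\]
None of them is a cube in $K$. So Lemma \ref{dihedral} applies, and the local systems are irreducible. The conic is rational and $\operatorname{div}(\phi_3\phi_W) = 3D_1$, while $D_1-D_2$ and $2D_1-D_2$ are independent modulo $3$. By Kummer theory,
\[
K(\phi_3^{1/3}) = K(\phi_W^{1/3}) \neq K(\phi_{-1}^{1/3}).
\]
The dual of a rank two local system is a rank one twist of it. Therefore $V_{-1}^* \not\cong W$, and $V_3^* \cong W \otimes \eta$ for some rank one $\eta$.

At each puncture, adding the exponent of $\eta$ preserves the pair of exponents of $W$. So $\eta$ is unramified away from $\pm\rho$, and it is either trivial or the quadratic character of $K/\C(x)$. Monodromy elements outside the kernel of that character have projective order $2$, and hence trace $0$. Comparing traces gives $W \otimes \eta \cong W$.
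\end{proof}

\begin{proposition}
\label{nosecond}
The local system $V_e^*$ is not a summand of $W'$.
\end{proposition}

\begin{proof}
Suppose that $W' \cong V_e^* \oplus W''$. By Table \ref{exponents}, the rank two system $W''$ has exponents $\frac13, 0$ at the three points $0, -3\pm\rho$, and it is unramified elsewhere. If $\iota: C \to \bP^1$ is the inclusion, then $\chi(\bP^1, \iota_*W'') = 2 \cdot 2 - 3 > 0$. So $W''$ has nonzero invariants or coinvariants, and by semisimplicity it has both. Thus $H^2_c(C, W') \neq 0$.

Consider the arrangement of the lines $z = \pm b_i$, with exponents $\nu_i$, and the ten vertical lines, with exponent $0$. Project its complement to $C$. The first direct image with compact supports has $W'$ as a quotient, so the twisted $H^3_c$ of the complement is nonzero.

On the other hand, the line $z = b_2$ has exponent $\frac13$. The intersection points on it have exponent sum $\frac43$ over $x=0$, sum $\frac12$ over $x = \pm\rho$ and $x = -(3\pm\rho)/2$, and sum $\frac13$ over the other points of $\Sigma_e$. None is resonant, which contradicts Fact \ref{vanishing}.
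\end{proof}

\subsection{Proof of Theorem \ref{planes}}

Write $U$ for the complement of $\cG_e$, and let $\beta \in \{\alpha, 2\alpha, 3\alpha\}$. Let $\overline{U} \subset C \times \bP^1 \times \bP^1$ be the complement of those divisors $y = a_i$ and $z = \pm b_i$ on which $\beta$ is nonzero. The exponents of the $y$-planes sum to $0$, as do those of the $z$-planes, so $L_\beta$ extends to $\overline{U}$. Each two-dimensional stratum of $\overline{U} \setminus U$ is a family of punctured lines on which $L_\beta$ is nontrivial, so its $H^4_c$ vanishes. Therefore $E(U, L_\beta)$ and $E(\overline{U}, L_\beta)$ agree in degrees at least $4$.

The fibers of $\overline{U} \to C$ have cohomology only in degree $2$. So $H^k_c(\overline{U}, L_\beta) = 0$ for $k > 4$, and the Gysin map from a fiber identifies $H^4_c(\overline{U}, L_\beta)$ with the monodromy coinvariants of $H^2_c(\overline{U}_x, L_\beta)(-1)$. This map respects Hodge types, and only $H^4_c$ can contribute to $E(\overline{U},L_\beta)$ in degrees at least $4$. We compute it in the three cases.

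For $\beta = \alpha$, the fiber cohomology is $V_e \otimes \Theta \otimes (W \oplus W')$. By Propositions \ref{coincidence} and \ref{nosecond}, its coinvariants vanish if $e=-1$. If $e=3$, they are one-dimensional and come from $V_3 \otimes \Theta \otimes W$. By \eqref{curve}, the stalks of $W$ have type $(0,1)$, and those of $V_3$ have type $(0,1)$ if $\mu = \nu$ and type $(1,0)$ otherwise. So the part of $\delta(\alpha)$ of degree at least $4$ is $uv\,w_\mu$.

For $\beta = 2\alpha$, the $y$-factor is $V(a; 2\mu)$, where $2\mu = (\frac23,\frac23,\frac13,\frac13)$. Up to a twist, it is pulled back along the cross-ratio from a Gauss hypergeometric system. That system is irreducible because none of the four exponents is $0$ \cite[Proposition 3.3]{BeukersHeckman}. Where the first and third points collide, its monodromy has equal eigenvalues, since $\frac23 + \frac13 = 0$ in $\Q/\Z$. That monodromy is not scalar, by irreducibility. Hence $V(a;2\mu)$ has a nontrivial Jordan block at $x=e$, and being semisimple of rank two, it is irreducible. The $z$-factor is unramified at $x=e$, so it contains no twist of the dual of $V(a;2\mu)$. Thus there are no coinvariants.

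For $\beta = 3\alpha$, exactly two $y$-planes have nonzero exponent, so the fibers of $\overline{U} \to C$ are acyclic.

It follows that each of
\[
\delta(\alpha) - (u-1)(v-1)w_\mu, \qquad \delta(2\alpha), \qquad \delta(3\alpha)
\]
has degree at most $3$. Each is self-dual by Lemma \ref{selfdual}, and hence homogeneous of degree $3$. Each is divisible by $u-1$, and hence is $0$. The jump $\delta(-2\alpha)$ vanishes by conjugation, and $\delta(0)$ always vanishes.

Finally, let $\beta$ be any nonzero multiple of $\alpha$. The fibers of $U \to C$ have cohomology only in degree $2$, so $H^k(U, L_{-\beta}) = 0$ for $k \leq 1$. By the Zariski-Lefschetz theorem, the same holds for a general plane section. By duality, the section has $H^k_c = 0$ for $k \geq 3$ with coefficients in $L_\beta$. Its jump therefore has degree at most $2$ and vanishes by Proposition \ref{constraints}(b). \qed

\section{Combinatorial linear combinations}

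In this section, we prove Theorem \ref{classification} and Corollary \ref{singlenumbers}. Let $d \geq 4$, and let $\Gamma_d \subset \Z[u,v]$ be the group generated by the differences $E(F_\cA) - E(F_{\cA'})$, where $\cA$ and $\cA'$ have the same rank $d$ loop-free matroid. A linear combination of the $e^{p,q}$ is combinatorial in rank $d$ exactly when it vanishes on $\Gamma_d$. Set
\[
\Delta_{a,b} = (u-1)(v-1)\sym(u^av^b).
\]

\begin{proposition}
\label{generators}
If $0 \leq a,b \leq d-2$ and $2 \leq a+b \leq 2d-6$, then $\Delta_{a,b} \in \Gamma_d$.
\end{proposition}

\begin{proof}
By \eqref{curve}, the line $\C \setminus \{0,1\}$ with both finite exponents equal to $\frac12$, $\frac23$, or $\frac13$ has polynomial $-1$, $-u$, or $-v$, respectively. The line $\C \setminus \{0\}$ with exponent $0$ has polynomial $uv-1$. Multiply $(\cG_3,\alpha)$ and $(\cG_{-1},\alpha)$ by any $d-4$ of these lines, and let $Q$ be the product of their polynomials. By Theorem \ref{planes} and Lemma \ref{multiplicities} with $N=6$,
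\[
(u-1)(v-1)\sym(Qw_\mu) \in \Gamma_d.
\]
By linearity, this holds for every $Q = u^iv^j$ with $0 \leq i,j \leq d-4$.

We may assume that $a \leq b$. If $b \geq 2$ and $a \leq d-4$, take $w_\mu = v^2$ and $Q = u^av^{b-2}$. Otherwise $a=b=1$ or $a=b=d-3$, and we take $w_\mu = uv$ and $Q = (uv)^{a-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Part (a) follows from \eqref{eigenspaces} and Proposition \ref{constraints}(a) and (b).

Consider the space of symmetric polynomials of degree at most $d-1$ in each variable. The common kernel of the $\chi^p$ consists of the multiples of $(u-1)(v-1)$, so it has a basis formed by the $\Delta_{a,b}$ with $0 \leq a \leq b \leq d-2$. Requiring $e^{0,0}$, $e^{1,0}$, $e^{d-1,d-1}$, and $e^{d-1,d-2}$ to vanish removes exactly the basis elements
\[
\Delta_{0,0}, \qquad \Delta_{0,1}, \qquad \Delta_{d-2,d-2}, \qquad \Delta_{d-3,d-2}.
\]
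All of the others lie in $\Gamma_d$ by Proposition \ref{generators}. This proves (b).

The first half of (c) is Proposition \ref{weightone}. For the second half, take a rank $3$ pair on $n$ forms with $E(F_\cA) \neq E(F_{\cA'})$. By Proposition \ref{constraints}, the difference is $c\Delta_{0,1}$ with $c \neq 0$. It is the sum of the jumps at the multiples of $(\frac1n, \dots, \frac1n)$. Multiply the pair by $d-3$ punctured lines with all exponents $0$, each with polynomial $uv-1$ or $uv-2$. By Lemma \ref{multiplicities} and linearity, $c(uv)^i\Delta_{0,1} \in \Gamma_d$ for $0 \leq i \leq d-3$. So $\Gamma_d$ contains $c\Delta_{0,1}$ and $c\Delta_{d-3,d-2}$. On these two polynomials, $(e^{1,0}, e^{d-1,d-2})$ takes the values $(c,0)$ and $(0,c)$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{singlenumbers}]
Consider the pairs $(a,b)$ with $a \in \{p-1,p\}$, $b \in \{q-1,q\}$, and $0 \leq a,b \leq d-2$. The sums $a+b$ form an interval of integers. By the hypotheses, its upper end is at least $2$ and its lower end is at most $2d-6$. So some such $\Delta_{a,b}$ lies in $\Gamma_d$. The terms of any one degree in the expansion of $\Delta_{a,b}$ have the same sign, so $e^{p,q}(\Delta_{a,b}) \neq 0$.
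\end{proof}

\section{Prescribing the jumps}

To prove Theorem \ref{prescribed}, we need a way to add jumps. We first define a local invariant, and we then show that it measures the effect of moving a hyperplane off a vertex.

Let $(\cN,\gamma)$ be a twisted arrangement of rank $m \geq 2$, and let $\widehat{U} \subset \C^m$ be its affine complement. For a general linear form $h$ and a nonzero $\beta \in \Q/\Z$, set
\[
T(\cN,\gamma) = E\big(\widehat{U} \setminus \{h=1\},\ L_\gamma \otimes (1-h)^\beta\big).
\]

\begin{lemma}
\label{localterm}
We have
\[
T(\cN,\gamma) = uv\,E(\cN|_{h=0},\gamma) - E(\cN,\gamma),
\]
so $T$ does not depend on $\beta$. Moreover, $T$ is multiplicative for direct sums of twisted arrangements.
\end{lemma}

\begin{proof}
Project to $U_\cN$. Over $\{h \neq 0\}$, the space and its local system are a product whose fiber is $\C \setminus \{0,1\}$, with exponents $0,\beta,-\beta$ and polynomial $-1$. Over $\{h=0\}$, they are a product whose fiber is $\C^\times$, with polynomial $uv-1$. This gives the formula.

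For a direct sum, write $h = h_1(x_1) + h_2(x_2)$. Where $h_1 \neq 1$, substitute $x_2 = (1-h_1(x_1))x_2'$. Then $1-h = (1-h_1(x_1))(1-h_2(x_2'))$, so this locus contributes the product of the two values of $T$. The locus $h_1 = 1$ has a factor $\C^\times$ with exponent $\beta \neq 0$, given by scaling $x_2$, so it contributes $0$.
\end{proof}

\begin{proposition}
\label{wall}
Consider a twisted arrangement in $\bP^m$, one of its hyperplanes $H_0$ with exponent $\beta \neq 0$, and a point $p \in H_0$. Suppose that the other hyperplanes through $p$ form a twisted arrangement $(\cN,\gamma)$ of rank $m$, so that their exponents sum to $0$. Suppose also that $H_0$ is general among hyperplanes through $p$. Then replacing $H_0$ by a general hyperplane increases $E$ by $T(\cN,\gamma)$.
\end{proposition}

\begin{proof}
Choose a general affine chart with coordinates $x$ centered at $p$, write $H_0 = \{h=0\}$, and set $H_t = \{h=t\}$. Let $U_t$ be the complement of the arrangement with $H_t$ in place of $H_0$. Let $\mathcal{K}$ be the extension by zero to $\bP^m \times \C$ of the local system $L$ on the total space of the $U_t$. We use nearby cycles $\psi$ at $t=0$ in Saito's theory of mixed Hodge modules \cite{Saito}, applied to a cyclic cover and then restricted to an eigenspace. Nearby cycles commute with proper direct image. In particular, $H^k(\bP^m, \psi\mathcal{K})$ is $H^k_c(U_t,L)$ with its limit mixed Hodge structure.

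Away from $p$, the hyperplane $H_0$ is transverse to all strata of the other hyperplanes. So the family is locally trivial there, and $\mathcal{K}|_{t=0} \to \psi\mathcal{K}$ is an isomorphism away from $p$. At $p$, the stalk of $\mathcal{K}|_{t=0}$ is $0$.

To compute $(\psi\mathcal{K})_p$, blow up $(p,0)$ and take the cohomology of the nearby cycles on the exceptional divisor. In the chart with coordinates $(x/t, t)$, near the exceptional divisor, the family is the product of $\widehat{U} \setminus \{h=1\}$ with the $t$-line, and $L$ is $L_\gamma \otimes (1-h)^\beta \otimes t^\beta$. At any other point of the exceptional divisor, we may use coordinates $x_1$, $t' = t/x_1$, and $x_i/x_1$ for $i \geq 2$. If the point lies on the moving hyperplane, transversality lets us take $h/x_1 - t'$ as a coordinate that the other hyperplanes through the point do not involve. In either case, the local picture is a product with the $(x_1,t')$-plane, on which $t = x_1t'$ and the local system is $x_1^\beta$. The Milnor fiber of this factor is an annulus with nontrivial monodromy, so the nearby cycles vanish at such a point. Thus
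\[
(\psi\mathcal{K})_p = R\Gamma_c\big(\widehat{U} \setminus \{h=1\},\ L_\gamma \otimes (1-h)^\beta\big),
\]
and the monodromy acts on it by a scalar different from $1$.

It follows that the unipotent part of $\psi\mathcal{K}$ is $\mathcal{K}|_{t=0}$ and that the remaining part is this stalk. Therefore the limit mixed Hodge structure on $H^k_c(U_t,L)$ is
\[
H^k_c(U_0,L) \oplus H^k_c\big(\widehat{U} \setminus \{h=1\},\ L_\gamma \otimes (1-h)^\beta\big),
\]
and the monodromy is semisimple. The relative monodromy filtration is then the weight filtration itself, so the limit has the same Hodge numbers as $H^k_c(U_t,L)$ for general $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prescribed}]
Set $m = 2j$. By Lemma \ref{localterm} and \eqref{curve}, the rank $2$ arrangements of distinct hyperplanes with exponent vectors
\[
(0,0), \qquad (\tfrac12,\tfrac12), \qquad (\tfrac23,\tfrac23,\tfrac23), \qquad (\tfrac13,\tfrac13,\tfrac13)
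\]
have $T$ equal to $1$, $uv$, $uv+u$, and $uv+v$. So every monomial of degree at most $j-2$ is an integer combination of values of $T$ on direct sums of $j-2$ of these arrangements.

Given such a direct sum, add the summand $(\cG_3,\alpha)$ or $(\cG_{-1},\alpha)$, and call the two results $\cN^+$ and $\cN^-$, in either order. They have the same rank $m$ matroid and the same exponent vector $\gamma$. Set
\[
\tau(\cN^\pm) = \sum_{l=1}^{5} \big(T(\cN^-, l\gamma) - T(\cN^+, l\gamma)\big).
\]
By Lemma \ref{localterm} and Theorem \ref{planes}, including its statement about plane sections,
\[
\tau(\cN^\pm) = \pm(u-1)(v-1)\sym(Qw_\mu),
\]
where $Q$ is the value of $T$ on the direct sum and the sign depends on the order. Up to exchanging $u$ and $v$, every monomial of degree at least $2$ is divisible by $v^2$ or $uv$. We can therefore find such pairs $(\cN_s^\pm, \gamma_s)$, indexed by a nonempty finite set $S$, and disjoint subsets $S_1, \dots, S_k \subset S$ with
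\[
\sum_{s \in S_i} \tau(\cN_s^\pm) = (u-1)(v-1)\sym(Q_i).
\]

Pull back each of the $2\,\#S$ arrangements $\cN_s^\pm$ along its own general linear surjection $\C^{m+1} \to \C^m$, and let $p_s^\pm \in \bP^m$ be the kernel. For $\epsilon \in \{+,-\}^S$, let $\cA^\epsilon$ consist of
\begin{itemize}
\item all of these pullbacks, with their given exponents,
\item for each $s \in S$, a general hyperplane $H_s$ through $p_s^{\epsilon_s}$, with exponent $\frac16$,
\item one more general hyperplane, with exponent $-\#S/6$.
\end{itemize}
For each $s$, label the copy $\cN_s^{\epsilon_s}$ first and the other copy second. The matroid of the pullbacks is the rank $m+1$ truncation of the direct sum of their matroids. Each $H_s$ is a principal extension on the first copy with index $s$, and the last hyperplane is a free extension. So the labeled matroid of $\cA^\epsilon$ and its exponent vector $\theta$ do not depend on $\epsilon$.

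Move the $H_s$ into general position one at a time. If we forget the labels, the result is a general member of an irreducible family of twisted arrangements that does not depend on $\epsilon$. By Proposition \ref{wall}, for each $l \in \{1, \dots, 5\}$, the polynomial
\[
E(\cA^\epsilon, l\theta) + \sum_{s \in S} T(\cN_s^{\epsilon_s}, l\gamma_s)
\]
does not depend on $\epsilon$. Neither does $E(\cA^\epsilon,0)$. Hence
\[
\sum_{l \in \Z/6} E(\cA^\epsilon, l\theta) - \sum_{s \,:\, \epsilon_s = +} \tau(\cN_s^\pm)
\]
does not depend on $\epsilon$. To obtain $\cA_i$, take $\epsilon_s = +$ exactly for $s \in S_i$, and repeat the hyperplanes as in Lemma \ref{multiplicities} with $N=6$.
\end{proof}

\section{Arrangements of distinct hyperplanes}

We finish by proving Theorem \ref{simple}. Let $\Gamma \subset \Q[u,v]$ be the rational span of the differences $E(F_\cA) - E(F_{\cA'})$, where $\cA$ and $\cA'$ have the same simple matroid. Multiplicities are no longer available. Following an idea of Denham and Suciu \cite{DenhamSuciu}, we use parallel connections in their place.

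Let $c_k(\beta)$ be the polynomial of $\C$ with $k$ punctures, each of exponent $\beta$. If $\beta \in (0,1)$, then \eqref{curve} gives
\[
-c_k(\beta) = (\lceil k\beta \rceil - 1)u + (\lceil k(1-\beta) \rceil - 1)v + \begin{cases} 1, & k\beta \in \Z,\\ 0, & \text{otherwise.} \end{cases}
\]
This is an affine function of $k$ on each residue class modulo the order of $\beta$. For $\kappa \in \Z/6$, let $\Lambda_\kappa$ be the rational span of the $c_k(\frac16)$ with $k \equiv \kappa$. Then
\[
\Lambda_0 = \langle u+5v,\ 1-u-v \rangle, \qquad \Lambda_5 = \langle u, v \rangle.
\]

\begin{lemma}
\label{isolate}
Let $\cB$ and $\cB'$ have the same simple matroid on $n$ elements. Let $\delta_\beta$ be their jump at the exponent vector $((1-n)\beta, \beta, \dots, \beta)$. If $s \geq 1$ and $n + \kappa_1 + \dots + \kappa_s \equiv 0 \pmod 6$, then
\[
\sym(Q\,\delta_{1/6}) \in \Gamma \quad \text{for all } Q \in \Lambda_{\kappa_1} \cdots \Lambda_{\kappa_s}.
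\]
\end{lemma}

\begin{proof}
Multiply $\cB$ and $\cB'$ by $s$ lines with $k_1, \dots, k_s$ punctures, using the first hyperplane each time. The results have the same simple matroid, on $n' = n + \sum_i k_i$ elements. By \eqref{eigenspaces},
\[
\sum_{\beta \in \frac{1}{n'}\Z/\Z} \delta_\beta \prod_i c_{k_i}(\beta) \in \Gamma.
\]
We have $\delta_0 = 0$. By Proposition \ref{constraints}(c), we also have $\delta_\beta = 0$ when $\beta$ has order at least $n$.

For $h \in \{2,3,6\}$, consider the sum of $\delta_\beta \prod_i c_{k_i}(\beta)$ over the $\beta$ of order exactly $h$. On positive tuples $k \equiv \kappa \pmod h$, it agrees with a polynomial map $R_h: \Q^s \to \Q[u,v]$. Among these tuples, consider those for which $n'/h$ is a prime larger than $\max(n,3)$. They contain arbitrarily large grids in infinitely many parallel hyperplanes, so they are Zariski dense in $\Q^s$. For such a tuple, only the $\beta$ with $h\beta = 0$ contribute to the displayed sum.

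Taking $h = 2,3,6$ in turn shows that $R_2$, $R_3$, and $R_2+R_3+R_6$ take values in $\Gamma$ on Zariski dense sets, and hence everywhere. So $R_6$ takes values in $\Gamma$. For $k \equiv \kappa \pmod 6$, its value is $\sym(\delta_{1/6} \prod_i c_{k_i}(\frac16))$.
\end{proof}

\begin{proposition}
\label{simplegenerators}
If $a+b \geq 3$, then $\Delta_{a,b} \in \Gamma$.
\end{proposition}

\begin{proof}
Take $\mu = \nu$ in Theorem \ref{planes}, and write $\alpha_i = m_i/6$ with $m_i > 0$. Adjoin a variable $t$, and replace each form $f_i$ of $\cG_e$ by $m_i$ forms $f_i - c_{il}t$ with general constants $c_{il}$. Call the result $\cB_e$, and let $\cB_e^+$ be $\cB_e$ with $t$ added as the first form.

Let $J$ be a subset of $\cB_e$, and let $\rk J$ be the rank of its restriction to $t=0$. Then $J$ has rank $\min(\#J, \rk J + 1)$, and $J \cup \{t\}$ has rank $\rk J + 1$. So the matroids of $\cB_e$ and $\cB_e^+$ are simple and do not depend on $e$.

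The number of forms in $\cB_e$ is divisible by $6$. Give each of them exponent $\frac16$, and give $t$ exponent $0$. Let $\delta'$ and $\delta^+$ be the resulting jumps of $(\cB_3,\cB_{-1})$ and $(\cB_3^+,\cB_{-1}^+)$. Both are of the form $\delta_{1/6}$ in Lemma \ref{isolate}. Restricting to $t=0$ recovers $(\cG_e,\alpha)$, so additivity gives
\[
\delta' - \delta^+ = (u-1)(v-1)v^2.
\]

The space $\Lambda_0$ generates $\Q[u,v]$ as an algebra. Apply Lemma \ref{isolate} to $\cB_e^+$, with one $\kappa_i$ equal to $5$ and any number equal to $0$. This shows that $\sym(Q\delta^+) \in \Gamma$ for all $Q$ in the ideal $(u,v)$.

Next apply the lemma to $\cB_e$. Taking all $\kappa_i$ equal to $0$ gives $\sym(Q\delta') \in \Gamma$ for $Q$ in the ideal $(u+5v, 1-u-v)$. Taking six of them equal to $5$ and the rest equal to $0$ gives the same for $Q \in (u,v)^6$. These two ideals are comaximal, so $\sym(Q\delta') \in \Gamma$ for all $Q$.

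Therefore $(u-1)(v-1)\sym(Qv^2) \in \Gamma$ for all $Q \in (u,v)$. Assuming that $a \leq b$, take $Q = u^av^{b-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
In the space of all symmetric polynomials, the $\Delta_{a,b}$ with $a+b \geq 3$ span the common kernel of the $\chi^p$ and of the $e^{p,q}$ with $p+q \leq 2$. The first assertion thus follows from Proposition \ref{simplegenerators}. The second follows because $e^{p,q}(\Delta_{p,q}) \neq 0$.
\end{proof}

\end{document}
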